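\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\phr{\varphi}
\def\Co{\mathcal{C}}
\def\Do{\mathcal{D}}
\def\ph{\operatorname{ph}}
\def\sgn{\operatorname{sign}}
\def\supp{\operatorname{supp}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{The order of elimination in complex matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Anderson and Delucchi proposed to axiomatize complex matroids by elimination between two circuits. Baker and Bowler showed that this is too weak, and that simultaneous elimination among arbitrarily many circuits suffices. We determine how many are needed: in rank $r$ on $n$ elements, exactly $\min(r,n-r)$. In fact, every Grassmann--Pl\"ucker relation with at least four terms can be the only one to fail.

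We then confine the phases to a finite subgroup $G$ of the circle. If $|G|\geq 14$, there is still no bound independent of the rank. If $|G|\leq 12$, the three-term relations imply the four-term relations. Thus in rank $3$ the original axioms are correct if and only if $|G|\leq 12$.
\end{abstract}

\section*{Introduction}

Much of the usefulness of oriented matroids comes from the fact that their axioms can be checked locally. Two forms of this principle are well known \cite[Section 3.6]{BLSWZ}:
\begin{itemize}
\item An alternating sign function supported on the bases of a matroid is a chirotope as soon as it satisfies the Grassmann--Pl\"ucker relations with three terms.
\item A signature of the circuits of a matroid defines an oriented matroid as soon as elimination holds for modular pairs.
\end{itemize}
This paper is about what remains of the principle when signs are replaced by complex phases.

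Below, Krummeck and Richter-Gebert \cite{BKR} introduced {\em phirotopes}, which abstract the phases of the maximal minors of a complex matrix. Anderson and Delucchi \cite{AD} built a theory of complex matroids on them. Their main theorem \cite[Theorem A]{AD} asserts that phirotopes are cryptomorphic to sets of phased circuits satisfying modular elimination.

Baker and Bowler \cite{BB16,BB} found that this assertion merges two notions. Modular elimination is equivalent to the three-term relations and defines {\em weak} matroids over the phase hyperfield. The full set of relations defines {\em strong} matroids, and is equivalent to an elimination axiom for modular families of arbitrary size. An example of Wei{\ss}auer in rank $3$, given in \cite{BB}, shows that the two notions differ.

Later work has supplied conditions on the coefficients under which weak and strong matroids agree \cite{BP,BZ}; the phase hyperfield does not meet them. In the other direction, Baker, Huh, Kummer and Lorscheid \cite{BHKL} showed that over the triangular hyperfields, which record moduli instead of phases, the long relations can fail by arbitrarily large margins in high rank. None of this says how much must be added to modular elimination to obtain complex matroids. One might hope that a little is enough. Phases lie in a plane, so by Steinitz's theorem at most four terms are needed to witness that $0$ is interior to a convex hull.

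We show that nothing can be saved. Each relation with at least four terms is independent of all the other relations, so elimination must involve as many circuits as the rank and corank allow. Moreover, no condition on boundedly many circuits at a time, or on minors of bounded size, characterizes complex matroids.

The proof perturbs a matrix by a small amount, which raises the question whether finitely many phases behave better. For all but six finite groups they do not: an explicit construction gives minimal counterexamples of unbounded rank as soon as there are $14$ phases. For the six smaller groups we prove the theorem of Anderson and Delucchi in rank $3$ and in corank $3$. We do not decide whether it holds for these groups in all ranks; see Remark~\ref{rem:open}.

\section{Complex matroids and their approximations}\label{sec:main}

Here we fix notation and state the results, indicating where each is proved. The facts we quote from \cite{AD,BB} are collected in the Appendix. Throughout, $E$ is a set with $n$ elements, and we write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$.

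\subsection{Phases and relations}

\begin{defn}
A finite family $(t_x)$ in $S^1\cup\{0\}$ is {\em null} if $\sum\lambda_xt_x=0$ for some real numbers $\lambda_x>0$. We write $w\in t_1\boxplus\dots\boxplus t_j$ if $(-w,t_1,\dots,t_j)$ is null. Phased sets $X,Y\in(S^1\cup\{0\})^E$ are {\em orthogonal}, $X\perp Y$, if $(X(e)\overline{Y(e)})_{e\in E}$ is null. A family of complex numbers is {\em collinear} if it lies on a real line through $0$.
\end{defn}

Two observations will be used repeatedly. A family lying in a closed half-plane bounded by a line through $0$, but not in that line, is not null. A null family that is not collinear has $0$ in the interior of its convex hull, so it stays null when its members are rotated slightly.

\begin{defn}
Let $\phr:E^r\to S^1\cup\{0\}$ be alternating, and let $I=\{x_0,\dots,x_r\}$ and $J=\{y_1,\dots,y_{r-1}\}$ be subsets of $E$. The {\em relation} $R(I,J)$ has the {\em terms}
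\[
t_{x_i}=(-1)^i\phr(x_0,\dots,\widehat{x_i},\dots,x_r)\,\phr(x_i,y_1,\dots,y_{r-1}),\qquad x_i\in I\setminus J.
\]
It {\em holds} if its terms form a null family. Its {\em length} is $|I\setminus J|$.

For $k\geq3$, we call $\phr$ a {\em $k$-phirotope} if its support is the set of bases of a matroid and all relations of length at most $k$ hold. If all relations hold, $\phr$ is a {\em phirotope}.
\end{defn}

Relations of length $2$ always hold, and the largest length is $\min(r,n-r)+1$. A complex $r\times n$ matrix {\em realizes} $\phr$ if its maximal minors have the phases prescribed by $\phr$. A realizable $\phr$ is a phirotope.

\subsection{Elimination of higher order}

Every $3$-phirotope $\phr$ has a set $\Co$ of phased circuits and a set $\Do$ of phased cocircuits. The sets $\Co$ arising in this way are exactly those satisfying modular elimination (Theorem~\ref{thm:BB}).

\begin{defn}
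We say that $\Co$ satisfies {\em elimination of order $j$} if the following holds.
\begin{itemize}
\item[(E$_j$)] Let $B$ be a basis, let $e_1,\dots,e_j\notin B$ be distinct, and let $X_1,\dots,X_j,Z\in\Co$ satisfy
\[
\supp(X_i)\setminus B=\{e_i\},\quad \supp(Z)\setminus B=\{e_1,\dots,e_j\},\quad Z(e_i)=X_i(e_i).
\]
Then $Z(f)\in X_1(f)\boxplus\dots\boxplus X_j(f)$ for all $f\in B$.
\end{itemize}
\end{defn}

Order $2$ is a form of modular elimination. Our first theorem grades the cryptomorphisms of Baker and Bowler, which are its two extreme cases. It is a routine refinement, and serves to translate the later results into the language of circuits.

\begin{thmA}\label{thm:A}
For a $3$-phirotope $\phr$ and $k\geq3$, the following are equivalent.
\begin{itemize}
\item[(1)] $\phr$ is a $k$-phirotope.
\item[(2)] $X\perp Y$ for all $X\in\Co$, $Y\in\Do$ with $|\supp(X)\cap\supp(Y)|\leq k$.
\item[(3)] $\Co$ satisfies {\rm (E$_j$)} for all $j\leq k-1$.
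\item[(4)] Every minor of $\phr$ on at most $2k-2$ elements is a phirotope.
\end{itemize}
\end{thmA}

\begin{proof}
See Section~\ref{sec:levels}.
\end{proof}

From now on $G$ denotes a subgroup of $S^1$ containing $-1$. A function is {\em $G$-valued} if its nonzero values lie in $G$.

\begin{thmA}\label{thm:B}
Let $G$ be infinite and let $R(I,J)$ be a relation of length at least $4$. There is a $G$-valued alternating function $\phr$, nonzero on every $r$-subset of $E$, such that
\begin{itemize}
\item[(1)] $R(I,J)$ is the only relation that fails for $\phr$, and
\item[(2)] for each $x\in I\setminus J$, changing $\phr$ on the single basis $J+x$ can turn it into a $G$-valued phirotope.
\end{itemize}
\end{thmA}

\begin{proof}
Lemma~\ref{lem:special} finds a matrix for which $R(I,J)$ is about to fail while the neighboring relations are not. Section~\ref{sec:perturb} perturbs its phirotope.
\end{proof}

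\begin{cor}\label{cor:exact}\,
\begin{itemize}
\item[(1)] Let $\min(r,n-r)\geq3$. Among $3$-phirotopes of rank $r$ on $n$ elements, elimination of all orders up to $j$ characterizes phirotopes if and only if $j\geq\min(r,n-r)$.
\item[(2)] For every $j$ there is a $3$-phirotope that is not a phirotope, although any $j$ of its phased circuits are phased circuits of a single phirotope with the same underlying matroid.
\end{itemize}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:B} to a relation of the largest length and use Theorem~\ref{thm:A}.

For (2), take $r\geq\max(3,2j)$, $n=2r$ and $I\cap J=\emptyset$. A phased circuit of $\phr$ depends only on the values of $\phr$ on the $r$-subsets of its support, and at most two of these have the form $J+x$. Given $j$ circuits, one of the $r+1$ bases $J+x$ is therefore irrelevant to all of them. Change $\phr$ there.
\end{proof}

\subsection{Finite groups of phases}

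A finite $G$ is generated by $\zeta=e^{i\pi/m}$, where $|G|=2m$.

\begin{thmA}\label{thm:C}
Let $G$ be finite with $|G|\geq14$, and let $r\geq3$. Suppose that $r=3$, or $r$ is even, or $|G|\geq24$. Then there is a $G$-valued $r$-phirotope of rank $r$ on $2r$ elements that is not a phirotope. All its proper minors are phirotopes.
\end{thmA}

\begin{proof}
The functions are given in Examples~\ref{ex:even}, \ref{ex:three} and~\ref{ex:odd}. A proper minor has rank or corank at most $r-1$, so its relations have length at most $r$.
\end{proof}

\begin{thmA}\label{thm:D}
If $|G|\leq12$, then every $G$-valued $3$-phirotope is a $4$-phirotope.
\end{thmA}

\begin{proof}
By Proposition~\ref{prop:five}, all minors with underlying matroid $U_{2,5}$ or $U_{3,5}$ are realizable. Proposition~\ref{prop:four} shows that this forces the relations of length $4$.
\end{proof}

In rank $3$ and in corank $3$ no relation is longer than $4$. Together with duality, the four theorems thus give the following.

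\begin{cor}
In rank $3$, and in corank $3$, modular elimination characterizes the circuit sets of $G$-valued phirotopes if and only if $|G|\leq12$. For every other $G$, finite or infinite, neither elimination of bounded order nor a condition on minors of bounded size characterizes them in all ranks.
\end{cor}

\begin{remark}\label{rem:open}
For $|G|=2$, every $G$-valued $3$-phirotope is a phirotope, by the theorem on oriented matroids quoted in the Introduction. We have not proved or disproved the same statement for all $|G|\leq12$. By Theorem~\ref{thm:D}, a counterexample would have rank and corank at least $4$. By Proposition~\ref{prop:five}, there would be none if Proposition~\ref{prop:four} extended to relations of every length. We have also left open the odd ranks $r\geq5$ in Theorem~\ref{thm:C} when $14\leq|G|\leq22$.
\end{remark}

\section{Cryptomorphism at each length}\label{sec:levels}

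This section proves Theorem~\ref{thm:A}.

\smallskip\noindent{\em $(1)\Leftrightarrow(2)$.}
Suppose that $R(I,J)$ has a nonzero term. Then $I$ contains a unique circuit, and $J$ is a basis of a hyperplane. Let $X\in\Co$ be supported on this circuit and $Y\in\Do$ on the complement of this hyperplane. By \eqref{eq:pivot}, the terms $t_x$ are a fixed multiple of the numbers $X(x)\overline{Y(x)}$. Also $\supp(X)\cap\supp(Y)\subseteq I\setminus J$. So (2) implies (1).

Conversely, let $X\in\Co$ and $Y\in\Do$ have supports $C$ and $D$, and let $f\in C\cap D$. Extend $C\setminus D$ to a basis $J$ of the hyperplane $E\setminus D$. Extend $C-f$ by elements of $J$ to a basis of the matroid, and add $f$ to obtain $I$. Then $I\setminus J=C\cap D$, and $R(I,J)$ says that $X\perp Y$.

\smallskip\noindent{\em $(2)\Leftrightarrow(3)$.}
In the situation of (E$_j$), let $f\in B$, and take $Y\in\Do$ with $\supp(Y)\cap B=\{f\}$ and $Y(f)=1$. The supports of $X_i$ and $Y$ meet within $\{e_i,f\}$. Hence $X_i\perp Y$, that is,
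\[
X_i(f)=-Z(e_i)\overline{Y(e_i)}.
\]
So the conclusion of (E$_j$) at $f$ is equivalent to $Z\perp Y$, and the supports of $Z$ and $Y$ share at most $j+1$ elements.

Every pair $Z\in\Co$, $Y\in\Do$ whose supports meet in a set $\{f,e_1,\dots,e_j\}$ arises in this way, up to scalars. Indeed, extend $\supp(Z)\setminus\supp(Y)$ to a basis of $E\setminus\supp(Y)$, and add $f$ to obtain $B$.

\smallskip\noindent{\em $(1)\Leftrightarrow(4)$.}
A relation of a minor is a relation of $\phr$ of the same length, and on at most $2k-2$ elements this length is at most $k$. Conversely, a relation $R(I,J)$ of length $k'$ with a nonzero term is a relation of the minor obtained by contracting $I\cap J$ and restricting to $I\triangle J$. This minor has $2k'-2$ elements. \qed

\section{From matrices to single failures}

This section proves Theorem~\ref{thm:B}. Fix $R=R(I,J)$, of length $k\geq4$.

\subsection{Matrices with one collinear relation}

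Call an $r\times n$ matrix {\em uniform} if all its maximal minors are nonzero. For a matrix, we form the terms of a relation from the minors themselves, so that they sum to zero. Row operations and scalings of columns multiply all terms of a relation by a common factor, and so preserve collinearity.

Write a uniform matrix as $(\mathrm{Id}\,|\,A)$, with the identity on a basis $B$. The rows of $A$ are indexed by $B$ and its columns by $E\setminus B$. We say that $R(I',J')$ {\em involves} $B$ if $B=J'+z$ or $B=I'-z$ for some $z\in I'\setminus J'$.

In the first case, the terms are, up to a common sign, $-\det A[U,V]$ and the summands of the Laplace expansion of $\det A[U,V]$ along row $z$. Here $U=(J'\setminus I')+z$ and $V=(I'\setminus J')-z$. The second case gives in the same way an expansion along column $z$. The submatrix and the chosen row or column determine $(I',J')$. For an entry $(u,v)$ of that row or column, the relation is not collinear if
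\begin{equation}\label{eq:f}
f=\frac{A_{uv}\cdot\operatorname{cof}_{uv}A[U,V]}{\det A[U,V]}
\end{equation}
is not real. On square matrices of size at least $2$, the function $f$ is rational and not constant, so it is nonreal on an open dense set. In particular, uniform matrices with no collinear relation of length at least $3$ are dense.

\begin{lemma}\label{lem:special}
Fix $x_0\in I\setminus J$. There is a uniform matrix such that
\begin{itemize}
\item[(1)] the terms $t_x$ of $R$ with $x\neq x_0$ are negative real multiples of $t_{x_0}$, and
\item[(2)] no other relation of length at least $3$ that involves one of the bases $J+x$, $x\in I\setminus J$, is collinear.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in I\setminus J$ and put $B=J+x$. Then $R$ is the expansion along row $x$ of a submatrix $A[U_0,V_0]$ of size $k-1\geq3$. Let $L_x$ be the real vector space of all complex matrices $A$ such that, in $A[U_0,V_0]$, row $x$ is real and every other row has sum zero.

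\smallskip\noindent{\bf Claim 1.} {\em For a uniform matrix, $R$ is collinear if and only if the matrix can be brought to the form $(\mathrm{Id}\,|\,A)$ with $A\in L_x$ by row operations and scalings of columns. The $A\in L_x$ that give uniform matrices are open and dense in $L_x$.}

For $A\in L_x$, all cofactors of row $x$ in $A[U_0,V_0]$ are equal, so $R$ is collinear. Conversely, start from any uniform $(\mathrm{Id}\,|\,A)$ and multiply each column $v\in V_0$ by the cofactor of $(x,v)$. The rows $u\neq x$ of $A[U_0,V_0]$ now have sum zero, and row $x$ consists of the summands of the expansion. If $R$ is collinear, we can scale this row to be real. Even if $R$ is not collinear, we have reached the complex span of $L_x$. So no minor of $A$ vanishes identically on that span, nor therefore on $L_x$.

\smallskip\noindent{\bf Claim 2.} {\em A relation $R'\neq R$ of length at least $3$ that involves $B$ is not collinear for some uniform $(\mathrm{Id}\,|\,A)$ with $A\in L_x$.}

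Let $R'$ be an expansion of $A[U,V]$. By Claim 1 it suffices to show that one of its ratios \eqref{eq:f} is nonreal somewhere on $L_x$.

Suppose that $U\not\subseteq U_0$. The entries of a row in $U\setminus U_0$ are free complex parameters on $L_x$. At a point where all minors are nonzero, $f$ is a nonconstant rational function of these parameters, so it takes nonreal values.

Suppose that $V\not\supseteq V_0$. Then any matrix of shape $U\times V$ occurs as $A[U,V]$ with $A\in L_x$, after scaling its columns. Indeed, scaling makes row $x$ real if it is present, and a column in $V_0\setminus V$ can be used to adjust the row sums. Since scaling does not change $f$, it again takes nonreal values.

In the remaining case $U=U_0$ and $V=V_0$. As $R'\neq R$, we can choose the entry $(u,v)$ with $u\neq x$. Let row $x$ of $A[U_0,V_0]$ be the unit vector in a column $w\neq v$. Then $f$ becomes the corresponding ratio for $A[U_0-x,V_0-w]$, which is an arbitrary matrix of size $k-2\geq2$. This proves Claim 2.

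\smallskip
By Claim 1, the matrices found in Claim 2 for any $x$ can be moved into $L_{x_0}$. So each relation in (2) is collinear only on a proper real algebraic subset of $L_{x_0}$. Choose $A\in L_{x_0}$ outside these subsets, with nonzero minors, and with row $x_0$ of $A[U_0,V_0]$ positive. The last condition gives (1).
\end{proof}

\subsection{The perturbation}\label{sec:perturb}

The alternating functions with values in $S^1$ on all $r$-subsets form a torus. The $G$-valued ones are dense in it, since $G$ is infinite. Let $\psi$ be the phirotope of the matrix in Lemma~\ref{lem:special}. Choose a neighborhood $W$ of $\psi$, a product of arcs, on which all the relations in part (2) of that lemma hold.

Arbitrarily near $\psi$ there are realizable phirotopes with no collinear relation of length at least $3$. Hence there are $G$-valued phirotopes $\phr'$ arbitrarily near $\psi$. If we change such a $\phr'$ only on the bases $J+x$, staying in $W$, then every relation other than $R$ continues to hold.

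For $\psi$, the terms of $R$ are $t_{x_0}=-\tau_0$ and $t_x=\tau_0$ for $x\neq x_0$, with $\tau_0\in S^1$. Choose $\tau\in G$ near $\tau_0$, and $\eta\in G$ near $1$ with $\eta\neq1$. Define $\phr$ by changing $\phr'$ on the bases $J+x$ so that
\[
t_{x_0}=-\tau\eta,\qquad t_x=\tau\quad(x\neq x_0).
\]
These terms lie in an open half-plane, so $R$ fails.

It holds again if we replace $t_{x_0}$ by $-\tau$. It also holds if we replace any one of the other terms by $\tau\eta^2$, because $\tau\eta\in\tau\boxplus\tau\eta^2$. Each replacement is a change on one basis $J+x$. All these functions lie in $W$ when $\phr'$, $\tau$, $\eta$ are close enough to $\psi$, $\tau_0$, $1$. Theorem~\ref{thm:B} follows. \qed

\section{Counterexamples with finitely many phases}

This section proves Theorem~\ref{thm:C}. The underlying matroids are the free swirls, familiar from the theory of inequivalent representations (see \cite{Oxley}). We give each of their transversal bases a phase that is realizable on its own, and then determine which relations detect that these choices are not realizable together.

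\subsection{The construction}

Let $r\geq3$ and $E=[r]\times\{0,1\}$. We call $\{(l,0),(l,1)\}$ the {\em petal} $l$. Fix an integer $0<g<m$ and put $\gamma=\zeta^g$. At most one petal is declared {\em positive}, and is denoted by $p$. The others are {\em negative}.

Choose real parameters $\rho>0$, $\omega_p>1$, and $\omega_l<0$ for negative $l$. Put
\[
c_{1,0}=\rho\gamma,\qquad c_{l,0}=1\quad(l\geq2),\qquad c_{l,1}=\omega_lc_{l,0}.
\]
Let $N$ be the matrix whose column $(l,\epsilon)$ is $e_l-c_{l,\epsilon}e_{l+1}$, where $e_{r+1}=e_1$.

A {\em transversal} contains one element of each petal. We list its elements in the order of the petals, and identify it with the set $S\subseteq[r]$ of those $l$ for which it contains $(l,1)$. Call $S$ {\em even} or {\em odd} according to the number of negative petals in it, and put $\rho_S=\rho\prod_{l\in S}|\omega_l|$. The minor of $N$ on $S$ is $1-\rho_S\gamma$ if $S$ is even, and $1+\rho_S\gamma$ if $S$ is odd. Set
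\[
\tau(S)=m-g\ \text{ for even }S,\qquad \tau(S)=g\ \text{ for odd }S.
\]
The phase of this minor is $\zeta^{-a}$ for even $S$ and $\zeta^{a}$ for odd $S$, where $a$ increases from $0$ to $\tau(S)$ as $\rho_S$ increases from $0$ to $\infty$.

Any other $r$-subset misses a petal. Replace the two columns of each petal $l$ that it contains entirely by $e_l$ and $e_{l+1}$; this extracts a factor $\pm(c_{l,1}-c_{l,0})$. The bipartite graph of the nonzero entries is now a forest, so the determinant has at most one nonzero summand. Thus the minor is zero, or is up to sign a product of numbers $c_{l,\epsilon}$ and $c_{l,1}-c_{l,0}$. Its phase lies in $G\cup\{0\}$ and does not depend on the parameters.

\begin{defn}
A {\em weight} is a function $\alpha:2^{[r]}\to\mathbb Z$ with $0<\alpha(S)<\tau(S)$ for all $S$ and, if there is a positive petal, $\alpha(S)<\alpha(S+p)$ whenever $p\notin S$. Let $\phr_\alpha$ be the alternating function with
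\[
\phr_\alpha(S)=\zeta^{-\alpha(S)}\ \text{ for even }S,\qquad \phr_\alpha(S)=\zeta^{\alpha(S)}\ \text{ for odd }S,
\]
that agrees with the phirotope of $N$ on all other $r$-subsets.
\end{defn}

The function $\phr_\alpha$ is $G$-valued, and its support is the set of bases of $N$.

\subsection{The relations}

For $l\in[r]$ and $S,T\subseteq[r]-l$, let $R(l;S,T)$ be the relation $R(I,J)$ in which $I$ is the union of the transversals $S$ and $S+l$, and $J$ is the intersection of the transversals $T$ and $T+l$. Its length is $|S\triangle T|+2$.

\begin{lemma}\label{lem:easy}
Every relation not of the form $R(l;S,T)$ holds for $\phr_\alpha$.
\end{lemma}

\begin{proof}
The transversals among the sets $I-x$, if there are any, form an edge $\{S,S+i\}$ of the cube $2^{[r]}$. Those among the sets $J+x$ likewise form an edge $\{T,T+j\}$. If both edges are present, then $i\neq j$ by hypothesis. It suffices to choose the parameters so that $N$ has the phases of $\phr_\alpha$ on these at most four transversals. This prescribes $\rho_U$ for each such transversal $U$.

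The two edges determine $|\omega_i|$ and $|\omega_j|$, and we use $\rho$ to fit the first edge. If only one edge is present, or if the two share a vertex, we are done. Otherwise $S\triangle T$ contains a petal $l\notin\{i,j\}$, and we use $|\omega_l|$ to fit the ratio $\rho_T/\rho_S$. We take $l$ negative if possible.

The only constraint to check is $\omega_p>1$, when $p$ is one of $i,j,l$. In each of these cases two of the prescribed vertices are of the form $U$ and $U+p$, and $\omega_p=\rho_{U+p}/\rho_U$. This exceeds $1$ because $\alpha(U)<\alpha(U+p)$.
\end{proof}

\begin{lemma}\label{lem:terms}
Up to a common sign, the terms of $R(l;S,T)$ are $v$ and $-u$, where
\[
u=\phr_\alpha(S)\phr_\alpha(T+l),\qquad v=\phr_\alpha(S+l)\phr_\alpha(T),
\]
together with terms $w_j\in\{\gamma,-\gamma\}$ for $j\in S\triangle T$. The $w_j$ do not depend on $\alpha$. If $S\triangle T$ contains two negative petals, then both $\gamma$ and $-\gamma$ occur among them.
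\end{lemma}

\begin{proof}
It is enough to compute the terms for $N$. Renumber the petals cyclically so that $l=r$. For $j<r$, let $e_j-a_je_{j+1}$ and $e_j-b_je_{j+1}$ be the columns chosen by $S$ and $T$. Put $A=a_1\cdots a_{r-1}$, $B=b_1\cdots b_{r-1}$ and $c_\epsilon=c_{r,\epsilon}$. The linear dependence on $I$ is
\begin{multline*}
(1-c_1A)(e_r-c_0e_1)-(1-c_0A)(e_r-c_1e_1)\\
-(c_1-c_0)\sum_{j<r}a_1\cdots a_{j-1}(e_j-a_je_{j+1})=0.
\end{multline*}
The functional $e_j\mapsto b_j\cdots b_{r-1}$, $e_r\mapsto1$ vanishes on $J$. Applying it to the summands gives the terms, up to a common factor:
\begin{gather*}
(1-c_1A)(1-c_0B),\qquad -(1-c_0A)(1-c_1B),\\
-(c_1-c_0)\,a_1\cdots a_{j-1}(b_j-a_j)b_{j+1}\cdots b_{r-1}\qquad(j\in S\triangle T).
\end{gather*}
The first two are the expected products of transversal minors, so the common factor is $\pm1$. Each of the others has one factor from each petal, and so has phase $\pm\gamma$. For negative $j\in S\triangle T$, the numbers $b_j-a_j$, $b_j$ and $-a_j$ have the same phase. Hence $w_j$ alternates in sign as $j$ runs through the negative petals of $S\triangle T$.
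\end{proof}

For $U$ and $U'$ of the same parity, put
\[
\sigma(U,U')=\sgn\big(\alpha(U)+\alpha(U')-\tau(U)\big).
\]
Note that $S$ and $T+l$ have the same parity if and only if $S+l$ and $T$ do.

\begin{prop}\label{prop:swirl}
If $S$ and $T+l$ have different parities, then $R(l;S,T)$ holds for $\phr_\alpha$. If they have the same parity, then it holds when $\sigma(S,T+l)=\sigma(S+l,T)\neq0$, and it fails when $\sigma(S,T+l)\neq\sigma(S+l,T)$.
\end{prop}

\begin{proof}
Let $H$ be the open half-plane bounded by $\mathbb R\gamma$ that contains $1$. It contains $\zeta^a$ for $g-m<a<g$. Hence $\phr_\alpha(U)\phr_\alpha(U')\in H$ if the parities of $U$ and $U'$ differ. If they agree, this product lies in $H$, in $\mathbb R\gamma$, or in $-H$, according as $\sigma(U,U')$ is $-1$, $0$ or $1$.

If the two values of $\sigma$ differ, all terms therefore lie in a closed half-plane bounded by $\mathbb R\gamma$, and not all lie on that line. So the relation fails.

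In the cases where we claim that it holds, $v$ and $-u$ lie strictly on opposite sides of $\mathbb R\gamma$. If $S=T$, the relation is trivial. If $S\triangle T$ contains two negative petals, it holds by Lemma~\ref{lem:terms}. Two cases remain.

\smallskip\noindent{\em Case 1: the parities differ.}
Then $(S\triangle T)+l=\{p,j\}$ for a negative petal $j$, and there is a single further term $w$. Whether $(v,-u,w)$ is null depends only on which of $u,v\in H$ has the larger argument. If $U$ is the even one of the two sets among $S,S+l,T,T+l$ that avoid $p$, and $U'$ is the odd one, then $u$ and $v$ have, in some order, the exponents
\[
\alpha(U'+p)-\alpha(U)\ >\ \alpha(U')-\alpha(U+p).
\]
The same inequality holds for the phases of $N$, since $\omega_p>1$. The relation holds for $N$, hence for $\phr_\alpha$.

\smallskip\noindent{\em Case 2: the parities agree.}
Then $l$ is negative, so after a common change of sign the first two terms are $\zeta^{y}$ and $-\zeta^{-x}=\zeta^{m-x}$. Here $x$ is the sum of two weights of even sets and $y$ the sum of two weights of odd sets. By hypothesis, either $y<g<m-x$ or $m-x<g<y$. In both cases $|m-x-y|<m$, so $\gamma$ is a positive combination of the first two terms. The relation thus holds if and only if one of the further terms is $-\gamma$.

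This condition does not depend on $\alpha$. It is satisfied, because for small $\rho$ the phases of $N$ obey $y<g<m-x$, and the relation holds for $N$.
\end{proof}

\subsection{Three examples}

The two sets in each of the pairs $\{S,T+l\}$ and $\{S+l,T\}$ differ in $|S\triangle T|+1$ petals. So the pair $\{\emptyset,[r]\}$ appears only in relations of length $r+1$. In each example, Lemma~\ref{lem:easy} and Proposition~\ref{prop:swirl} show that $\phr_\alpha$ is an $r$-phirotope and that $R(2;\emptyset,[r]-2)$ fails.

\begin{example}[$r$ even, $m\geq7$]\label{ex:even}
Let all petals be negative and $g=3$. Put $\alpha(\emptyset)=\alpha([r])=m-5$, and $\alpha(S)=1$ for all other $S$. Then $\sigma=-1$ on all pairs of distinct sets of equal parity, except that $\sigma(\emptyset,[r])=\sgn(m-7)\geq0$.
\end{example}

\begin{example}[$r=3$, $m\geq7$]\label{ex:three}
Let $p=1$ and $g=3$. Put $\alpha(S)=1$ if $1\notin S$, and
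\[
\alpha(\{1,2\})=\alpha(\{1,3\})=2,\qquad\alpha(\{1\})=m-4,\qquad\alpha(\{1,2,3\})=m-5.
\]
The relations of length $3$ with equal parities come from the two squares of the cube in the directions $2$ and $3$. On the square of sets avoiding $1$, both values of $\sigma$ are $-1$. On the other square both are $1$. Finally, $\sigma(\emptyset,\{1,2,3\})=-1$, while $\sigma(\{2\},\{1,3\})=0$.
\end{example}

\begin{example}[$r$ odd, $m\geq12$]\label{ex:odd}
Let $p=1$ and $g=5$. Put $\alpha(\emptyset)=2$ and $\alpha([r])=m-7$. For all other $S$, put
\[
\alpha(S)=\begin{cases}1&\text{if }1\notin S,\\ 3&\text{if }1\in S\text{ and $S$ is odd},\\ m-8&\text{if }1\in S\text{ and $S$ is even}.\end{cases}
\]
For distinct $U,U'$ of equal parity, $\sigma(U,U')=1$ if both contain $1$. Otherwise $\sigma(U,U')=-1$, with the single exception $\sigma(\emptyset,[r])=0$. The pairs $\{S,T+l\}$ and $\{S+l,T\}$ always have equally many members containing $1$, so their values of $\sigma$ agree unless the exceptional pair occurs.
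\end{example}

\section{Small groups of phases}

This section proves Theorem~\ref{thm:D}. Call a $3$-phirotope with underlying matroid $U_{2,4}$ {\em real} if its relation of length $3$ is collinear. For a realization, this means that the cross ratio is real.

Call two matrices {\em equivalent} if they differ by a row operation of positive determinant and by positive scalings of columns. Any two realizations of a nonreal $U_{2,4}$ are equivalent. Indeed, the three terms of its relation are the sides of a triangle with prescribed directions, so the cross ratio is determined. This rigidity, and its use for gluing realizations, go back to \cite{BKR}; see also \cite{Ruiz}. Any two realizations of a phirotope on $U_{3,4}$ are equivalent as well.

\subsection{Five elements}

\begin{prop}\label{prop:five}
If $|G|=2m\leq12$, then every $G$-valued $3$-phirotope with underlying matroid $U_{2,5}$ or $U_{3,5}$ is realizable.
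\end{prop}

\begin{proof}
By duality we may consider $U_{2,5}$, on $\{1,\dots,5\}$. If some restriction to four elements is real, label the elements so that it is $\{1,2,3,5\}$. Write $\phr_{ij}=\phr(i,j)$, and rescale the elements so that $\phr_{i5}=1$ for $i\leq4$. The relations become
\begin{equation}\label{eq:plane}
\phr_{il}\in\phr_{ij}\boxplus\phr_{jl}\quad(i,j,l\leq4\text{ distinct}),\qquad
\phr_{13}\phr_{24}\in\phr_{12}\phr_{34}\boxplus\phr_{14}\phr_{23}.
\end{equation}
We need $z_1,\dots,z_4\in\mathbb C$ with $\ph(z_j-z_i)=\phr_{ij}$. The columns $(1,z_i)$ and $(0,1)$ then realize $\phr$.

\smallskip\noindent{\em Case 1: $\{1,2,3,5\}$ is real.}
We may assume $\phr_{12}=\phr_{23}=\phr_{13}=\delta$. If $\phr_{24}=\pm\delta$, then all $\phr_{ij}$ with $i,j\leq4$ are $\pm\delta$. The condition $\phr_{ij}=\delta$ then defines a linear order, and we place the points on a line in this order. Otherwise \eqref{eq:plane} gives positive numbers with
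\[
\phr_{24}=\lambda\delta+\mu\phr_{34},\qquad \mu'\phr_{14}=\lambda'\delta+\phr_{24},
\]
and we take $(z_1,z_2,z_3,z_4)=(-\lambda'\delta,\,0,\,\lambda\delta,\,\phr_{24})$.

\smallskip
Assume now that no restriction is real. By \eqref{eq:plane}, the condition $\phr_{ij}\in\{1,\zeta,\dots,\zeta^{m-1}\}$ defines a linear order, which we take to be $1<2<3<4$. Let
\[
a,\ b,\ c,\ p,\ q,\ d\in\{0,\dots,m-1\}
\]
be the exponents of $\phr_{12},\phr_{23},\phr_{34},\phr_{13},\phr_{24},\phr_{14}$. Then $p$ lies between $a$ and $b$, and $q$ between $b$ and $c$. Also $d$ lies between $p$ and $c$, and between $a$ and $q$. All these inequalities are strict. We may reflect the exponents by $\theta\mapsto m-1-\theta$, and we may reverse the order of the points, which interchanges $a$ with $c$ and $p$ with $q$. This leaves three cases.

\smallskip\noindent{\em Case 2: $a<b<c$.}
Then $a<p<b<q<c$ and $p<d<q$. If $d\neq b$, the six exponents are $0,\dots,5$ and $a+c=b+d$, so $\{1,2,3,4\}$ is real. If $d=b$, then $a+c$ and $b+d$ differ by at most $1$, so $p+q$ cannot lie strictly between them. Thus this case does not occur.

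\smallskip\noindent{\em Case 3: $a\leq c<b$ and $p<c$.}
Then $a<p<d<c<q<b$. So $m=6$ and these exponents are $0,\dots,5$. Take the equilateral triangle $z_1=0$, $z_2=1$, $z_4=\zeta^2$, with center $z_3$.

\smallskip\noindent{\em Case 4: $a\leq c<b$ and $p>c$.}
Then $b-m<a,c<d$ and $d<p,q<b$. The last relation in \eqref{eq:plane} says that $1\in\zeta^{s}\boxplus\zeta^{s'}$, where
\[
s=p+q-b-d,\qquad s'=a+c+m-b-d.
\]
With $\kappa=b-d$ we have $|s|\leq\kappa-2$ and $|s'|\leq m-\kappa-2$. Neither $s$ nor $s'$ is zero, since the relation is not collinear. Hence $m=6$, $\kappa=3$ and $s=-s'=\pm1$. It follows that $p=q=d+h$ and $a=c=d-h$ for some $h\in\{1,2\}$. Take the rhombus $z_1=0$, $z_2=\zeta^a$, $z_3=\zeta^p$, $z_4=z_2+z_3$.
\end{proof}

\subsection{From five elements to six}

The next result puts no restriction on the phases.

\begin{prop}\label{prop:four}
Let $\phr$ be a $3$-phirotope whose minors with underlying matroid $U_{2,5}$ or $U_{3,5}$ are all realizable. Then $\phr$ is a $4$-phirotope.
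\end{prop}

\begin{proof}
Consider a relation of length $4$. Passing to a minor, we may assume that $\phr$ has rank $3$, with $I=\{1,2,3,4\}$ and $J=\{5,6\}$. If a term vanishes, the relation holds by Theorem~\ref{thm:A} with $k=3$. So assume that $I$ is both a circuit and a cocircuit. Take $X\in\Co$ and $Y\in\Do$ with support $I$. Up to a common factor, the terms are $t_x=X(x)\overline{Y(x)}$.

\smallskip\noindent{\em Case 1: the underlying matroid is not uniform.}
We may assume that $\{1,2,5\}$ is a circuit. Take $Z\in\Co$ with this support and $Z(2)=X(2)$. Take $X'\in\Co$ supported in $\{1,3,4,5\}$ with $X'(5)=Z(5)$. Elimination of order $2$ for the basis $\{1,3,4\}$ gives
\[
X'(3)=-X(3),\qquad X'(4)=-X(4),\qquad Z(1)=\lambda_1X(1)+\mu X'(1),
\]
with $\lambda_1,\mu>0$. Both $Z$ and $X'$ are orthogonal to $Y$. Hence $Z(1)\overline{Y(1)}=-t_2$, and $\mu X'(1)\overline{Y(1)}=\lambda_3t_3+\lambda_4t_4$ for some $\lambda_3,\lambda_4>0$. So $\lambda_1t_1+t_2+\lambda_3t_3+\lambda_4t_4=0$.

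\smallskip
From now on the underlying matroid is $U_{3,6}$.

\smallskip\noindent{\em Case 2: $\phr/5\setminus6$ or $\phr/6\setminus5$ is not real.}
Say it is the former. Choose realizations of $\phr\setminus6$ and $\phr/5$. By rigidity we can arrange that they induce the same realization of $\phr/5\setminus6$. Lift column $6$ from the quotient by column $5$ to $\mathbb C^3$. The resulting matrix agrees with $\phr$ on every basis that avoids $6$ or contains $5$. Only such bases occur in the relation, so it holds.

\smallskip\noindent{\em Case 3: both are real.}
The kernel of a realization of $\phr\setminus6$ is spanned by vectors $(u_1,\dots,u_4,0)$ and $(p_1u_1,\dots,p_4u_4,1)$, with distinct $p_x\in\mathbb C$. The minor $\phr/x\setminus6$ is real exactly when the three points other than $p_x$ lie on an affine line. Since $\phr/5\setminus6$ is real, the four points lie on a line or on a circle.

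Suppose that they lie on a line, and let $p_i$ be one of the two outermost points. The phased circuit avoiding $i$ has entries $\ph((p_x-p_i)u_x)$ on $I-i$, and it is orthogonal to $Y$. As $\ph(p_x-p_i)$ does not depend on $x$, the family $(t_x)_{x\neq i}$ is null. Adding the vanishing combinations for the two choices of $i$ shows that the relation holds.

We may therefore assume that the points lie on a circle, so that $\phr/x\setminus6$ is nonreal for every $x\in I$. By symmetry we may assume the same for $\phr/x\setminus5$. Choose realizations of $\phr\setminus5$ and $\phr\setminus6$ that agree on $I$, and combine them into a $3\times6$ matrix $N$. It agrees with $\phr$ except possibly on the bases $\{x,5,6\}$.

Fix $x\in I$ and a realization $N_x$ of $\phr/x$. By rigidity of $\phr/x\setminus5$, we may assume that $N_x$ and $N/x$ agree outside column $5$. By rigidity of $\phr/x\setminus6$, they are also equivalent after deleting column $6$. A row operation that fixes three points of the projective line is a scalar, so their columns $5$ differ by a scalar. This scalar is positive, since the minors on $\{x',5\}$ with $x'\in I-x$ have equal phases. Hence $N$ agrees with $\phr$ on $\{x,5,6\}$ too. So $\phr$ is realizable, and the relation holds.
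\end{proof}

\appendix
\section*{Appendix: Circuits and minors of weak phirotopes}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

We use the terminology of \cite{Oxley} for matroids. Our $3$-phirotopes and phirotopes are the weak and the strong Grassmann--Pl\"ucker functions over the phase hyperfield of \cite{BB}. The following facts are proved there. The constructions are those of \cite{AD}.

\begin{thm}[\cite{BB}]\label{thm:BB}
Let $\phr$ be a $3$-phirotope of rank $r$ with underlying matroid $M$.
\begin{itemize}
\item[(1)] Each circuit of $M$ supports a phased set $X$, and each cocircuit a phased set $Y$, unique up to a factor in $S^1$, such that for distinct $e,f$ in the respective support
\begin{equation}\label{eq:pivot}
\frac{X(f)}{X(e)}=-\frac{\phr(e,F)}{\phr(f,F)},\qquad \frac{Y(f)}{Y(e)}=\frac{\phr(e,F')}{\phr(f,F')}.
\end{equation}
Here $F+f$ is any basis containing $\supp(X)-e$, and $F'$ is any basis of the hyperplane $E\setminus\supp(Y)$. These phased sets form $\Co$ and $\Do$.
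\item[(2)] The map $\phr\mapsto\Co$ is a bijection from $3$-phirotopes, up to a factor in $S^1$, to the sets of phased circuits satisfying the weak circuit axioms, that is, symmetry, incomparability and modular elimination.
\item[(3)] The dual and the minors of $\phr$ are $3$-phirotopes, whose underlying matroids are the dual and the corresponding minors of $M$. They are phirotopes if $\phr$ is.
\end{itemize}
\end{thm}

A minor is obtained by fixing some arguments of $\phr$ and restricting the others to a subset of $E$. The dual takes on each basis the inverse of the value of $\phr$ on its complement, up to sign. Both operations preserve being $G$-valued and being realizable.

\end{document}
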